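# Positive standing waves of NLS with a potential: compactness and spike structure without energy bounds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kirr and Natarajan proved that *bounded* sets of positive solutions of $-\Delta\psi+(E+V)\psi=\psi^q$ are relatively compact. They also described the limit $E\to\infty$ along branches that are *graphs over $E$*. We remove both restrictions for non-symmetric potentials with an attractive tail. The set of all positive solutions is relatively compact over compact frequency ranges, so the branch bifurcating from the linear ground state reaches $E=\infty$. In dimensions $n\le3$, every positive solution with large $E$ is approximately a sum of separated spikes, and the number of spikes is bounded on every connected set of solutions. As an application, we prove the connection asserted in their one-well conjecture for $n\le3$, and disprove its uniqueness assertion for $n\ge2$.

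## 1. Introduction

Let $n\ge1$ and $q>1$, with $q<\frac{n+2}{n-2}$ if $n\ge3$. We study
$$-\Delta\psi+(E+V)\psi=|\psi|^{q-1}\psi,\qquad \psi\in H^1(\mathbb R^n),\quad E>0. \tag{1}$$
Put $\varepsilon=E^{-1/2}$, $u(y)=\varepsilon^{2/(q-1)}\psi(\varepsilon y)$ and $a(y)=1+\varepsilon^2V(\varepsilon y)$. Then
$$-\Delta u+au=|u|^{q-1}u. \tag{2}$$
The letters $u,a,\varepsilon$ always have this meaning. We write $Q$ for the positive radial decaying solution of $-\Delta Q+Q=Q^q$.

**Hypothesis (T).** $V$ is Lipschitz on $\mathbb R^n$ and tends to $0$ at infinity. There are $r_0>0$, $\Lambda\ge1$ and a locally constant sign $\varsigma=\pm1$ on $\{|x|>r_0\}$ such that, for every $\beta>0$ and some $c_\beta>0$,
$$c_\beta e^{-\beta|x|}\le|\nabla V(x)|\le\Lambda\,\varsigma\,\partial_rV(x)\qquad\text{for a.e. }|x|>r_0 .$$
We write **(T+)** if $\varsigma\equiv1$ (an attractive tail).

Let $E_0=-\inf\operatorname{spec}(-\Delta+V)\ge0$. Let $\mathcal P\subset H^2\times(0,\infty)$ be the set of solutions $(\psi,E)$ with $\psi>0$. Set $\mathcal S=\mathcal P\cup\{(0,E_0)\}$ if $E_0>0$, and $\mathcal S=\mathcal P$ otherwise.

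### Previous results

Kirr and Natarajan [1] prove two main theorems for $q\ge2$. They assume versions of (T), in which the constancy of $\varsigma$ is tacit, and an additional bound on $V^2/|\partial_rV|$.

* Subsets of $\mathcal P$ that are bounded in $H^2$, with $E$ in a compact subset of $(0,\infty)$, are relatively compact [1, Theorem 3.3].
* Along a $C^1$ graph $E\mapsto\psi_E$ in $\mathcal P$, as $E\to\infty$, subsequences of $u$ approach finite sums of translates of $Q$ located at critical points of $V$ [1, Theorem 4.2].

They leave open whether a branch with infinitely many turning points can blow up at finite $E$, and whether compactness holds for excited states [1, §6.4]. For one-well potentials they conjecture that the branch from $(0,E_0)$ joins the one-spike branch at $E=\infty$, forming a single $C^1$ curve that contains all positive solutions [1, §6.2].

Under (T+), with $V\in C^1$, Cerami, Devillanova and Solimini [2] had already developed a compactness argument for bounded sequences of real solutions, and obtained infinitely many solutions.

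The results I know that need no norm bound use symmetry. They cover even monotone wells on the line [4], autonomous equations [5], and partial confinement [6]. Blow-up analysis at large $E$ is otherwise carried out under a bound on the energy or the Morse index; see for instance [7, 8].

### New results

**Theorem 1 (no norm bound).** *Assume (T+).*

*(a) For each $E_->0$ there are $M,\kappa,r_1>0$ such that every positive solution with $E\ge E_-$ satisfies*
$$|\psi(x)|\le M E^{1/(q-1)}\exp\big(-\kappa\sqrt E\,(|x|-r_1)_+\big). \tag{3}$$
*The set $\mathcal S\cap\{E_-\le E\le E_+\}$ is compact for every $E_+<\infty$.*

*(b) If $E_0>0$, the connected component $\mathcal C$ of $(0,E_0)$ in $\mathcal S$ contains a positive solution for every $E>E_0$.*

The sign of the tail matters. For $n\ge2$ and $V=(1+|x|^2)^{-1}$, there are positive solutions of arbitrarily large energy at fixed $E$ [3].

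**Theorem 2 (all positive solutions at large frequency).** *Assume (T+) and $n\le3$. There is $E_1$ with the following properties.*

*(a) For every positive solution with $E\ge E_1$, the function $u$ has finitely many local maxima $y_1,\dots,y_N$, all nondegenerate. As $E\to\infty$, uniformly over all positive solutions,*
$$\min_{i\ne j}|y_i-y_j|\to\infty,\qquad \Big\|u-\sum_{i=1}^NQ(\cdot-y_i)\Big\|_{L^\infty}\to0 .$$

*(b) If $\mathcal K\subset\mathcal S$ is connected, then $N$ and $\|u\|_{H^1}$ are bounded on $\mathcal K\cap\{E\ge E_1\}$. Every sequence in $\mathcal K$ with $E_k\to\infty$ satisfies the conclusion of Theorem 4(b) below, with all $U_i=Q$.*

Call $V$ a *one-well potential* if $V\in C^1$, its only critical point is $0$, and $\nabla V(x)=\mathsf Hx+o(|x|)$ at $0$ with $\mathsf H$ positive definite. Call it *star-shaped* if also $x\cdot\nabla V>0$ for $x\ne0$.

**Theorem 3 (the one-well conjecture).** *Let $V$ be a one-well potential satisfying (T+), with $E_0>0$.*

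*(a) Suppose that $n\le3$ or that $V$ is star-shaped. For some $E_2$, the set $\mathcal C\cap\{E\ge E_2\}$ is a $C^1$ graph $E\mapsto\psi_E$ of nondegenerate solutions, along which $u\to Q$ in $H^2$. Every other component of $\mathcal S$ is compact.*

*(b) If $V$ is star-shaped, $\psi_E$ is the only positive solution for large $E$.*

*(c) For every $n\ge2$ and every admissible $q$, there is a smooth star-shaped $V$ satisfying these hypotheses such that (1) has more than one positive solution for some $E$, and $\mathcal P$ is not homeomorphic to an interval.*

The last theorem covers excited states and both signs of the tail.

**Theorem 4 (bounded families).** *Assume (T), and fix $E_-,M_0>0$. Consider nonzero complex solutions with $E\ge E_-$ and $\|u\|_{H^1}\le M_0$.*

*(a) They satisfy (3) with uniform constants. Those with $E\le E_+$ form a relatively compact subset of $H^2\times(0,\infty)$.*

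*(b) If $E_k\to\infty$, then along a subsequence*
$$\Big\|u_k-\sum_{i=1}^NU_i(\cdot-y_k^i)\Big\|_{H^2}\to0,\qquad |y_k^i-y_k^j|\to\infty\ \ (i\ne j),\qquad \varepsilon_ky_k^i\to x^i\in\mathbb R^n .$$
*Here the $U_i$ are nonzero $H^2$ solutions of (2) with $a\equiv1$. If $V$ is $C^1$ near $x^i$, then $\nabla V(x^i)=0$.*

If the lower bound in (T) is assumed for only one $\beta$, the proof gives Theorem 4 for $E_-$ large. The rescaled norm is bounded along $C^1$ graphs by [1, Theorem 4.1]. Thus Theorem 4 contains both quoted theorems of [1], without positivity, without $q\ge2$, and without the condition on $V^2/|\partial_rV|$.

I do not prove Theorem 2 for $n\ge4$, and I do not classify clusters of spikes at a saddle or a maximum.

### Methods and credit

Theorem 1 uses moving planes for a priori bounds, as in [9]. Here the reflection inequality for $V$ can fail, so the method must tolerate errors; see [10] for another quantitative version. The final step is a standard estimate for stable solutions, as in [11].

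Theorem 2 rests on an inequality bounding the local asymmetry of $u$ by $\int|\nabla a|u^2$. It is inspired by Brock's continuous Steiner symmetrization [12] and by the pairwise interaction of intervals in [13].

Theorem 4 adapts the local Pohozaev argument of [2]. The absence of clusters and the local uniqueness of a spike at a nondegenerate minimum are known in the semiclassical setting [14, 15]; we prove the version we need. The example in Theorem 3(c) imitates Dancer's star-shaped dumbbells [16].

## 2. Preliminaries

We use the following classical facts [17, 18, 19]. Every positive decaying solution of $-\Delta U+U=U^q$ is a translate of $Q$. The only critical point of $Q$ is a nondegenerate maximum at $0$, with $Q(0)>1$. The kernel of $-\Delta+1-qQ^{q-1}$ in $H^2$ is spanned by the $\partial_jQ$.

Fix $E_-$ and put $\varepsilon_-=E_-^{-1/2}$. For $E\ge E_-$ we have $|a|\le A:=1+\varepsilon_-^2\|V\|_\infty$. Enlarge $r_0$ so that $\varepsilon_-^2|V|<1/2$ for $|x|>r_0$. By elliptic regularity, solutions of (2) belong to $C^2\cap H^3$ and tend to $0$ at infinity.

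Define $\delta$ by $q\delta^{q-1}=1/4$, and put
$$K=\{|u|\ge\delta\}\cup\{a\le1/2\},\qquad d(x)=\operatorname{dist}(x,K),\qquad\kappa=(8n)^{-1/2}.$$

**Lemma 5.** *Let $u\ne0$ solve (2), with $u>0$ or $\|u\|_{H^1}\le M_0$. Then $K$ is compact and nonempty, and*
$$|u|+|\nabla u|\le Me^{-\kappa d}. \tag{4}$$
*The constant $M$ depends only on $n,q,A$, and on $M_0$ in the second case.*

*Proof.* Suppose $m_k=\max|u_k|\to\infty$. Rescale around a maximum point, by $m_k$ in amplitude and $m_k^{-(q-1)/2}$ in length. A subsequence converges locally to a bounded nonzero solution of $-\Delta v=|v|^{q-1}v$.

For positive solutions this is impossible: there is no positive entire solution for subcritical $q$ (by [20], or by superharmonicity if $n\le2$). In the second case it gives $\int|u_k|^{q+1}\ge cm_k^{q+1-n(q-1)/2}\to\infty$, which is also impossible. So $u$ is uniformly bounded.

Outside $K$ we have $\Delta|u|^2\ge\frac12|u|^2$. Hence $K\neq\emptyset$ by the maximum principle. On $B_{d(x)}(x)$, compare $|u|^2$ with a multiple of $\sum_i\cosh((y_i-x_i)/\sqrt2)$. This gives $|u(x)|^2\le2n\delta^2e^{-d(x)/\sqrt{2n}}$ for $x\notin K$. Interior gradient estimates finish the proof. ∎

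Put $\rho=\min\{1,\delta/(2M)\}$. Then
$$|u(z)|\ge\delta\quad\Longrightarrow\quad |u|\ge\delta/2\ \text{ on }B_\rho(z). \tag{5}$$
By Schauder estimates, the translates of the solutions in Lemma 5 form a relatively compact set in $C^2_{\rm loc}$.

To prove (3), it now suffices to show $K\subset\overline B_{r_1/\varepsilon}$. For $E_-\le E\le E_+$, this inclusion and (4) give relative compactness in $L^2\cap L^\infty$. Equation (1) then gives it in $H^2$.

We also record a cone estimate. If $|\nabla V(x)|\le\Lambda\varsigma\,\partial_rV(x)$ and $|x-z|\le|z|/(4\Lambda)$, then $\big|\frac x{|x|}-\frac z{|z|}\big|\le\frac1{2\Lambda}$. Therefore
$$\varsigma\,\frac z{|z|}\cdot\nabla V(x)\ge\frac{|\nabla V(x)|}{2\Lambda}. \tag{6}$$

## 3. Moving planes with errors: proof of Theorem 1

For a unit vector $e$, put
$$h=\max_{x\in K}x\cdot e,\qquad D(y)=d(y)+|y\cdot e-h| .$$

**Lemma 6.** *There are $L\ge2$ and $c_0>0$, depending only on $n,q,A$, such that no positive solution of (2), unit vector $e$ and number $\eta>0$ satisfy all of the following:*

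*(i) $a>1/2$ on $\{x\cdot e\ge h-L\}$;*

*(ii) $\partial_ea\ge\eta$ a.e. on $\{D<9L\}$;*

*(iii) $\partial_ea\ge-c_0\eta\, e^{\kappa D/4}$ a.e. on $\mathbb R^n$.*

*Proof.* Suppose (i)–(iii) hold, with $e=e_1$. The number $L$ is fixed in Step 4, independently of $c_0$. Put
$$A_1=A+qM^{q-1},\qquad c_1=\frac{\delta}{2(2n+4+A_1)},\qquad\gamma=2Me^{\kappa L}c_0\eta .$$
Choose $c_0$ so small that $8A_1\gamma\le\eta\delta$ and $4\gamma<c_1\rho^2\eta$.

Let $|\lambda-h|\le L$ and $x=(x_1,x')\in\Sigma_\lambda=\{x_1>\lambda\}$. Write $t=x_1-\lambda$, $x^\lambda=(\lambda-t,x')$ and $f_\lambda(x)=f(x^\lambda)$. Since $t\le d(x)+L$, on the segment $[x^\lambda,x]$ we have
$$D\le d(x)+3t+L\le4d(x)+4L.$$
Thus (ii), (iii) and (4) give
$$a-a_\lambda\ge2\eta t\ \text{ where }d\le L,\qquad (a-a_\lambda)u\ge-\gamma t\ \text{ throughout }\Sigma_\lambda. \tag{7}$$

Let $w=u_\lambda-u$, and write $u_\lambda^q-u^q=cw$ with $0\le c\le q\max(u,u_\lambda)^{q-1}$. Then
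$$-\Delta w+(a-c)w=(a-a_\lambda)u_\lambda,\qquad -\Delta w+(a_\lambda-c)w=(a-a_\lambda)u. \tag{8}$$
Also $w=t\,g(x,\lambda)$, where
$$g(x,\lambda)=-\int_{-1}^1\partial_1u(\lambda+st,x')\,ds$$
is continuous on $\{x_1\ge\lambda\}$.

**Step 1.** *If $w\ge0$ on $K\cap\Sigma_\lambda$, then $W:=w+4\gamma t\ge0$ on $\Sigma_\lambda$.*

Otherwise $W$ has a negative interior minimum. There $w<-4\gamma t$, so the point lies outside $K$. Hence $u_\lambda<u<\delta$ and $a-c\ge1/4$. The left side of the first equation in (8) is then less than $-\gamma t$. The right side is at least $-\gamma t$, by (7) and $0<u_\lambda<u$. This is a contradiction.

**Step 2.** *Under the same assumption, $g(z,\lambda)>0$ for all $z\in K\cap\overline\Sigma_\lambda$.*

By (i), $u(z)\ge\delta$. On $B_\rho(z)\cap\Sigma_\lambda$, use (5), (7), $W\ge0$ and the second equation in (8) to obtain
$$(-\Delta+A_1)W\ge(\eta\delta-4A_1\gamma)t\ge\tfrac12\eta\delta t .$$
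The function $\phi=t(\rho^2-|x-z|^2)$ vanishes on the boundary of this set. Since $z_1\ge\lambda$,
$$(-\Delta+A_1)\phi=2nt+4(x_1-z_1)+A_1\phi\le(2n+4+A_1)t .$$
Hence $W\ge c_1\eta\phi$ by comparison. Dividing by $t$ and letting $x\to z$ gives $g(z,\lambda)\ge c_1\eta\rho^2-4\gamma>0$.

**Step 3.** *We have $\partial_1u\le2\gamma$ on $\{|x_1-h|\le L\}$.*

Consider the compact set
$$\{(z,\lambda):z\in K,\ h-L\le\lambda\le z_1,\ g(z,\lambda)\le0\}.$$
If it is nonempty, take an element with largest $\lambda$. By continuity, $g(\cdot,\lambda)\ge0$ on $K\cap\Sigma_\lambda$, and Step 2 gives a contradiction. So the set is empty, and Step 1 applies for all $|\lambda-h|\le L$. Let $t\to0$ in $g\ge-4\gamma$.

**Step 4.** Choose $P\in K$ with $P_1=h$. On $B=B_L(P)$ the function $Z=3\gamma-\partial_1u$ is positive, and weakly
$$(-\Delta+a-qu^{q-1})Z=u\,\partial_1a+3\gamma(a-qu^{q-1})\ge0 .$$
Indeed, outside $K$ both terms are positive, and on $K$ their sum is at least $\eta\delta-3A_1\gamma$.

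Testing with $v^2/Z$ gives $\int|\nabla v|^2+(a-qu^{q-1})v^2\ge0$ for $v\in C_c^1(B)$. Take $v=u\chi$, and subtract (2) tested with $u\chi^2$:
$$(q-1)\int u^{q+1}\chi^2\le\int u^2|\nabla\chi|^2 .$$
Let $\nu=\frac{q+1}{q-1}$ and $\chi=\zeta^\nu$, where $\zeta\in C_c^\infty(B)$ is nonnegative, equals $1$ on $B_{L/2}(P)$, and satisfies $|\nabla\zeta|\le4/L$. Hölder's inequality and (5) give
$$|B_\rho|(\delta/2)^{q+1}\le\int u^{q+1}\zeta^{2\nu}\le C(n,q)L^{n-2\nu}.$$
Subcriticality means $2\nu>n$, so this fails for $L$ large. ∎

We apply the lemma at an outermost point of $K$. Let $R=\max_K|y|$ be attained at $Re$, so that $h=R$. Since $|y|\le R+d(y)$,
$$|y-Re|^2=|y|^2-R^2+2R(R-y\cdot e)\le2RD+D^2.$$
With $\theta=1/(48\Lambda^2)$, it follows that
$$D(y)\le\theta R\quad\Longrightarrow\quad|y-Re|\le R/(4\Lambda). \tag{9}$$

**Proof of Theorem 1(a).** Put $r=\varepsilon R$, so that $R\ge r/\varepsilon_-$. Fix $\beta<\kappa\theta/(8\varepsilon_-)$, and suppose $r$ is large. Then (i) holds and $9L\le\theta R$. By (T+), (6) and (9),
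$$\partial_ea\ge\eta:=\frac{c_\beta}{2\Lambda}\varepsilon^3e^{-2\beta r}\qquad\text{a.e. on }\{D\le\theta R\}.$$
This gives (ii). On $\{D>\theta R\}$ we have $|\nabla a|\le\varepsilon^3\|\nabla V\|_\infty$, whereas
$$c_0\eta e^{\kappa D/4}\ge\frac{c_0c_\beta}{2\Lambda}\,\varepsilon^3\exp\Big[\Big(\frac{\kappa\theta}{4\varepsilon_-}-2\beta\Big)r\Big].$$
So (iii) also holds once $r$ exceeds some $r_1$ independent of $u$ and $E$. Lemma 6 forces $r\le r_1$. This proves (3) and relative compactness.

A limit of positive solutions is positive or zero. The identity $\inf\operatorname{spec}(-\Delta+V+E-\psi^{q-1})=0$ passes to the limit, so a zero limit has $E=E_0$. Thus $\mathcal S$ is closed. ∎

**Proof of Theorem 1(b).** Let $X\subset L^2$ be the Banach space of real continuous functions with finite norm $\sup(1+|x|)^n|\psi|$. Define
$$T(\psi,E)=(-\Delta+E)^{-1}(-V\psi+|\psi|^{q-1}\psi).$$
On bounded subsets of $X$, the expression $-V\psi+|\psi|^{q-1}\psi$ is uniformly $o(|x|^{-n})$. The resolvent kernel and its gradient are integrable against every polynomial weight. By Arzelà–Ascoli, $T$ is completely continuous in $(\psi,\log E)\in X\times\mathbb R$.

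The derivative at zero is $-(-\Delta+E)^{-1}V$. It is self-adjoint on $H^1$ for the inner product defined by $-\Delta+E$. By regularity and exponential decay, its generalized eigenspaces for nonzero eigenvalues are the same in $X$ and in $H^1$. The number of its eigenvalues above $1$ is therefore the number of negative eigenvalues of $-\Delta+V+E$. This changes from one to zero at $E_0$, so the Leray–Schauder index of zero changes sign there.

Let $\mathcal D$ be the component of $(0,E_0)$ in the closure of the nonzero fixed points. Rabinowitz's alternative [21] states that, after such a change of index, $\mathcal D$ is unbounded in $(\psi,\log E)$ or contains another point $(0,E)$.

On $\mathcal D$, the operator $-\Delta+V+E-|\psi|^{q-1}$ has essential spectrum $[E,\infty)$ and has $0$ as an eigenvalue. Its first two min–max values $\mu_1,\mu_2$ are continuous, and its lowest eigenvalue is simple. So exactly one of the closed conditions $\mu_1=0$ and $\mu_2\le0$ holds at each point. By connectedness, $\mu_1=0$ on $\mathcal D$.

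Thus every point of $\mathcal D$ other than $(0,E_0)$ has $\psi>0$ or $\psi<0$. Testing (1) with the linear ground state gives $E>E_0$ at these points. By (3), $E$ must be unbounded on $\mathcal D$. Finally, by (1), the map $(\psi,E)\mapsto(|\psi|,E)$ is continuous from $\mathcal D$ into $\mathcal S$. ∎

## 4. Proof of Theorem 4

By (5) and the $L^2$ bound, a subset of $\{|u|\ge\delta\}$ with mutual distances at least $2$ has at most $N_0=N_0(n,q,A,M_0)$ points. Hence at most $N_0$ balls $B_2(z_i)$, with $|u(z_i)|\ge\delta$, cover $\{|u|\ge\delta\}$.

Suppose that $|u(z)|\ge\delta$ and $\ell\ge1$. Suppose also that $a>1/2$ on $B_{3\ell}(z)$ and that $\partial_ea\ge\eta>0$ a.e. on $B_{2\ell}(z)$. We claim that
$$\eta\le Ce^{-\kappa\ell/(2N_0)}. \tag{10}$$
Choose $t\in[\ell,2\ell]$ at distance at least $\ell/(2N_0)$ from all the numbers $|z-z_i|$. Then $d\ge\ell/(2N_0)-2$ on $\partial B_t(z)$. Multiply (2) by $\partial_e\bar u$ and take real parts. With $\xi$ the outer normal,
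$$\int_{B_t(z)}|u|^2\partial_ea=\int_{\partial B_t(z)}\Big[\Big(|\nabla u|^2+a|u|^2-\tfrac2{q+1}|u|^{q+1}\Big)e\cdot\xi-2\operatorname{Re}(\partial_\xi u\,\partial_e\bar u)\Big]. \tag{11}$$
The left side is at least $c\eta$ by (5). The right side is at most $C\ell^{n-1}e^{-\kappa\ell/N_0}$ by (4). This proves (10).

**(a)** Let $|u(z)|\ge\delta$, with $r=\varepsilon|z|$ large. By (6), we may apply (10) with $e=\varsigma z/|z|$ and $\ell=|z|/(8\Lambda)$. This gives
$$c_\beta\,\varepsilon^3e^{-2\beta r}\le Ce^{-c_2r/\varepsilon},\qquad c_2=\kappa/(16\Lambda N_0).$$
For $r\ge1$ the quantity $\varepsilon^{-3}e^{-c_2r/(2\varepsilon)}$ is bounded. So $r$ is bounded if $4\beta\varepsilon_-<c_2$. This holds for small $\beta$, or for fixed $\beta$ and large $E_-$. Since $\{a\le1/2\}\subset\overline B_{r_0/\varepsilon}$, part (a) follows.

**(b)** For large $k$ we have $K_k=\{|u_k|\ge\delta\}$. Pass to a subsequence along which each distance between centres of covering balls is bounded or tends to infinity. Pick one centre $y_k^i$ in each cluster. By (a) we may assume $\varepsilon_ky_k^i\to x^i$. We may also assume $u_k(y_k^i+\cdot)\to U_i\ne0$ locally, and (4) gives
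$$|u_k(y)|\le C\sum_ie^{-\kappa|y-y_k^i|},\qquad|U_i(y)|\le Ce^{-\kappa|y|}.$$
With $f(v)=|v|^{q-1}v$, it follows that
$$(1-\Delta)\Big(u_k-\sum_iU_i(\cdot-y_k^i)\Big)=(1-a_k)u_k+f(u_k)-\sum_if(U_i(\cdot-y_k^i))\to0\quad\text{in }L^2 .$$
Finally, suppose $V$ is $C^1$ near $x^i$ and $\nabla V(x^i)\ne0$. Then (10) applies at $y_k^i$ with $\ell=c/\varepsilon_k$ and $\eta=c\varepsilon_k^3$, for a small $c>0$. This is impossible for large $k$. ∎

## 5. An asymmetry inequality

In this section $n\ge2$. Fix a direction, taken to be $e_1$, and let $v\ge0$ be a $C^2$ function.

A *chord* $I$ of $v$ consists of a level $s>0$, a point $x'\in\mathbb R^{n-1}$, and a bounded component $(b^-,b^+)$ of $\{x_1:v(x_1,x')>s\}$ such that $\partial_1v\ne0$ at both endpoints.

By the implicit function theorem, the chords form an $n$-dimensional manifold with local coordinates $(s,x')$, on which $b^\pm$ are $C^1$. Let $d\mu=ds\,dx'$ in these coordinates, and let $m=(b^-+b^+)/2$. Gradients of $b^\pm$ and $m$ are taken in $(s,x')$.

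Let $G^{(j)}$ be the standard Gaussian density on $\mathbb R^j$, and let $\Phi(t)=\int_0^tG^{(1)}$. Writing $\zeta=(\zeta_1,\zeta')\in\mathbb R^n$, define
$$\omega(I)=\int_{|\zeta|<1}G^{(n-1)}(\zeta')\,(\nabla m\cdot\zeta)\,\big[\Phi(\nabla b^-\!\cdot\zeta)+\Phi(\nabla b^+\!\cdot\zeta)\big]\,d\zeta .$$
Since $\Phi$ is odd and strictly increasing, the bracket has the sign of $\nabla m\cdot\zeta$. Thus $\omega\ge0$, with equality exactly when $\nabla m=0$. Moreover, $\omega$ is a continuous function of $\nabla b^\pm$.

**Lemma 7.** *Let $u$ be a positive solution of (2). For every continuous $w\ge0$ in $L^1(\mathbb R)$, the chords of $u$ satisfy*
$$\int w(m)\,\omega\,d\mu\le\frac12\|w\|_{L^1}\int_{\mathbb R^n}|\nabla a|\,u^2 .$$

*Proof.* By Sard's theorem on each line, almost every $(s,x')$ has the property that all components of its superlevel set are chords. Hence, for measurable $f\ge0$,
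$$\int\Big(\int_If\Big)d\mu=\int fu,\qquad\int s\Big(\int_If\Big)d\mu=\frac12\int fu^2. \tag{12}$$

Write $[f]_I=f(b_I^+,x_I')-f(b_I^-,x_I')$. Let $G_\tau^{(j)}=\tau^{-j}G^{(j)}(\cdot/\tau)$, $G_\tau=G_\tau^{(n)}$ and $\Phi_\tau=\Phi(\cdot/\tau)$. By (12),
$$[G_\tau*u]_I=\int F_\tau(I,J)\,d\mu(J),$$
where
$$F_\tau(I,J)=G^{(n-1)}_\tau(x_J'-x_I')\big[\Phi_\tau(b_J^+-b_I^+)+\Phi_\tau(b_J^--b_I^-)-\Phi_\tau(b_J^+-b_I^-)-\Phi_\tau(b_J^--b_I^+)\big].$$
This kernel is antisymmetric. It is integrable, because $|F_\tau|\le\int_I\int_J|\partial_1G_\tau(x-y)|$ and (12) applies.

It also has the sign of $z=m_J-m_I$. To see this, let $l_I,l_J$ be the half-lengths of the chords, and put $k(l)=\Phi_\tau(z+l)+\Phi_\tau(z-l)$. The bracket equals $k(|l_I-l_J|)-k(l_I+l_J)$. For $l>0$, the derivative $k'(l)=G^{(1)}_\tau(z+l)-G^{(1)}_\tau(z-l)$ has the sign of $-z$.

Put $\Psi(t)=\int_{-\infty}^tw$ and $f_\tau=2\tau^{-2}(G_\tau*u-u)$. Since $[u]_I=0$, antisymmetry gives
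$$\tau^{-2}\iint\big(\Psi(m_J)-\Psi(m_I)\big)F_\tau(I,J)\,d\mu(J)\,d\mu(I)=-\int\Psi(m_I)[f_\tau]_I\,d\mu(I). \tag{13}$$
The integrand on the left is nonnegative. We let $\tau\to0$ on each side.

*The right side.* Since $u\in H^3$, we have $f_\tau\to\Delta u$ in $H^1$. Both functions are Lipschitz, so (12) gives
$$\int|[f_\tau-\Delta u]_I|\,d\mu\le\int u\,|\partial_1(f_\tau-\Delta u)|\to0 .$$
By (2), $[\Delta u]_I=s[a]_I$. By (12) again, the right side of (13) has a limit that is at most $\frac12\|w\|_{L^1}\int|\partial_1a|u^2$.

*The left side.* Fix $I$, and keep only the nearby chords $J$ with coordinates $(s_I,x_I')+\tau\zeta$, where $|\zeta|<1$. Then $d\mu(J)=\tau^nd\zeta$, and
$$\tau^{-1}\big(\Psi(m_J)-\Psi(m_I)\big)\to w(m_I)\,\nabla m\cdot\zeta,$$
$$\tau^{n-1}F_\tau(I,J)\to G^{(n-1)}(\zeta')\big[\Phi(\nabla b^+\!\cdot\zeta)+\Phi(\nabla b^-\!\cdot\zeta)\big].$$
The last two terms of $F_\tau$ cancel in the limit, because $\Phi(\pm\infty)=\pm\frac12$. Fatou's lemma, first in $\zeta$ and then in $I$, shows that the lower limit of the left side of (13) is at least $\int w(m)\omega\,d\mu$. ∎

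Fix a dense sequence of unit vectors $(e^j)_{j\ge1}$.

**Lemma 8.** *Let $U\ge0$ be a bounded solution of $-\Delta U+U=U^q$ on $\mathbb R^n$, $n\ge2$. Suppose $\nabla m=0$ for every chord in every direction $e^j$. Then $U$ is $0$, $1$, or a translate of $Q$.*

*Proof.* Assume $U$ is not constant. It is then positive, hence real analytic.

**Step 1.** *There is no half-space on which $\inf U>0$ and $U-1$ does not change sign.*

On such a half-space, $v=|U-1|$ would satisfy $-\Delta v=\frac{U^q-U}{U-1}v\ge cv$ with $c>0$. Testing with the first Dirichlet eigenfunction of a large ball forces $v=0$ on that ball. Then $U\equiv1$.

**Step 2.** *$U$ is symmetric in the perpendicular bisector of every chord, in any direction.*

In a direction $e^j$, the midpoint $m$ is locally constant. So $U(b^-,x')=U(2m-b^-,x')$ for all nearby $(s,x')$. The points $(b^-,x')$ fill an open set, since $\partial_sb^-\ne0$. Analyticity gives the symmetry. A chord persists when its line is slightly rotated, so the claim follows for all directions by density.

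**Step 3.** *$U$ has a chord.*

If $y$ lies on the segment $[x,z]$ and $U(y)>\max\{U(x),U(z)\}$, Sard's theorem gives a chord inside that segment. So if there are no chords, all sets $\{U<c\}$ are convex. Choose $0<c<\sup U$, with $c>1$ if $\sup U>1$. The complement of the proper convex subset $\{U<c\}$ contains a half-space. This contradicts Step 1.

**Step 4.** Let $\Gamma$ be the group of isometries preserving $U$. By Steps 2 and 3, its linear parts include the reflections in a nonempty open set of directions. These generate $O(n)$. Indeed, products of two of them give all small rotations in every plane containing one fixed such direction. The generated group is therefore transitive on the sphere, and by conjugation it contains every reflection.

If $\Gamma$ contained a nonzero translation, it would contain all translations of the same length. Since $n\ge2$, these generate all translations, and $U$ would be constant. Hence taking linear parts is an isomorphism $\Gamma\to O(n)$.

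The preimage of $-\mathrm{Id}$ is central and has a unique fixed point $p$. So $\Gamma$ fixes $p$, and $U$ is radial about $p$.

By Step 2, no chord lies in an open ray from $p$. As in Step 3, the radial profile then has convex sublevel sets, so it is eventually monotone. Its limit is $0$ by Step 1. Thus $U=Q(\cdot-p)$. ∎

## 6. Proof of Theorem 2

**Proposition 9.** *Assume (T+) and $n\le3$. Let $u_k$ be positive solutions with $E_k\to\infty$, and let $y_k\in\mathbb R^n$ be arbitrary. Every subsequential $C^2_{\rm loc}$ limit of $u_k(y_k+\cdot)$ is $0$ or a translate of $Q$.*

*Proof.* By Theorem 1,
$$\mathcal F_k:=\int|\nabla a_k|u_k^2\le C\varepsilon_k^3\int u_k^2\le C\varepsilon_k^{3-n}. \tag{14}$$

If $n=1$, the function $(u_k')^2-a_ku_k^2+\frac2{q+1}u_k^{q+1}$ vanishes at infinity and has derivative $-a_k'u_k^2$. Its absolute value is therefore at most $\mathcal F_k\to0$. Every limit lies on the zero level of the limiting Hamiltonian, which proves the claim.

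Let $n\in\{2,3\}$. Write $\mu_{k,j}$ for the chord measure of $u_k$ in direction $e^j$, and $p_I\in\mathbb R^n$ for the midpoint of a chord. Define
$$\mathcal A_k(y)=\sum_j2^{-j}\int e^{-|p_I-y|}\,\omega(I)\,d\mu_{k,j}(I).$$
Lemma 7 gives
$$\sup_y\mathcal A_k(y)\le\mathcal F_k,\qquad\int_{B_R}\mathcal A_k(y)\,dy\le CR\,\mathcal F_k. \tag{15}$$
For the first bound, use $w(m)=e^{-|m-y\cdot e^j|}$. For the second, use $w(m)=\int_{|y\cdot e^j|\le R}e^{-|me^j-y|}dy$, whose integral is $CR$.

We claim:

(∗) *If $\mathcal A_k(y_k)\to0$ and $u_k(y_k+\cdot)\to U$ along a subsequence, then $U$ is $0$, $1$, or a translate of $Q$.*

Suppose $U$ has a chord in some direction $e^j$ with $\nabla m\ne0$. On a fixed small ball of parameters $(s,x')$, the functions $u_k(y_k+\cdot)$ then have chords whose endpoints converge in $C^1$ to those of $U$. This forces $\liminf\mathcal A_k(y_k)>0$. So no such chord exists, and Lemma 8 proves (∗).

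Next we show that $\mathcal F_k\to0$. For $n=2$ this is (14).

For $n=3$, (14) gives only $\mathcal F_k=O(1)$. Fix $\ell>0$. By (∗) and compactness, there is $\sigma>0$ such that, for all large $k$ and all $y$,
$$\mathcal A_k(y)\le\sigma\quad\Longrightarrow\quad\int_{B_\ell(y)}|\nabla u_k|^2\le C_Q:=1+\int|\nabla Q|^2 .$$
Let $R=2r_1/\varepsilon_k$. By (15), the set of $y\in B_R$ with $\mathcal A_k(y)>\sigma$ has measure at most $CR/\sigma$. Integrating over $y\in B_R$ gives
$$|B_\ell|\int_{B_{R-\ell}}|\nabla u_k|^2\le C_Q|B_R|+CM^2|B_\ell|R/\sigma .$$
The integral outside $B_{R-\ell}$ tends to $0$ by (4). Letting $k\to\infty$ and then $\ell\to\infty$, we obtain $\int|\nabla u_k|^2=o(\varepsilon_k^{-3})$.

The Pohozaev identity, combined with (2) tested with $u_k$, reads
$$\frac{n(q-1)}{2(q+1)}\int u_k^{q+1}=\int|\nabla u_k|^2-\frac12\int(y\cdot\nabla a_k)u_k^2 .$$
The last integral is $O(\varepsilon_k^{-1})$ by (3). Hence
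$$\int u_k^2\le2\int a_ku_k^2\le2\int u_k^{q+1}=o(\varepsilon_k^{-3}).$$
The first inequality in (14) now gives $\mathcal F_k\to0$.

By (15), the conclusion of (∗) therefore holds for every sequence $y_k$. It remains to exclude the limit $1$. If $u_k(y_k+\cdot)\to1$, let $z_k$ be a point of $\{u_k=1/2\}$ nearest to $y_k$. Then $|z_k-y_k|\to\infty$. A limit of $u_k(z_k+\cdot)$ equals $1/2$ at the origin and is at least $1/2$ on a half-space. This contradicts (∗). ∎

**Proof of Theorem 2(a).** Take $E$ so large that $a>1/2$. Call a critical point of $u$ in $K=\{u\ge\delta\}$ a *peak*. Every local maximum is a peak, since $u^{q-1}\ge a$ there.

By Proposition 9, translates centred at points of $K$ subconverge in $C^2_{\rm loc}$ to translates of $Q$ as $E\to\infty$. The only critical point of $Q$ is a nondegenerate maximum. Arguing by contradiction, we obtain the following, uniformly over positive solutions:

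* for large $E$, every peak is a nondegenerate maximum of height greater than $1$;
* the mutual distances of the peaks tend to infinity;
* for large $E$, every point of $K$ is within a fixed distance of a peak.

In particular there are finitely many peaks $y_1,\dots,y_N$, and (4) gives
$$u(y)+|\nabla u(y)|\le C\exp\big(-\kappa\min_i|y-y_i|\big). \tag{16}$$

Evaluate $u-\sum_iQ(\cdot-y_i)$ along any sequence of solutions and points with $E\to\infty$. If the distance to the peaks tends to infinity, both terms tend to $0$, by (16), the separation of the peaks and the exponential decay of $Q$. If the distance stays bounded, translate to the nearest peak. Then $u$ converges locally to $Q$, and the other summands have total contribution tending to $0$. This proves (a). ∎

**Proof of Theorem 2(b).** Fix $E_1>E_0$ so large that the properties above hold for $E\ge E_1$.

The number $N$ is locally constant on $\mathcal S\cap\{E\ge E_1\}$. Indeed, along a convergent sequence the functions $u$ converge in $C^2_{\rm loc}$, and the peaks stay bounded by (3). Limits of peaks are peaks. Each peak of the limit is nondegenerate and has height greater than $\delta$, so it is approached by exactly one peak.

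By Theorem 1, the slice $\mathcal S\cap\{E=E_1\}$ is compact. So $N\le N_1$ on it, for some $N_1$. For $j>N_1$, the set
$$\mathcal S_j=\mathcal S\cap\{E\ge E_1,\ N=j\}$$
is closed in $\mathcal S$. It misses that slice, so it is also open in $\mathcal S$.

A connected set $\mathcal K$ therefore lies in one $\mathcal S_j$ or misses all of them. In either case $N$ is bounded on $\mathcal K\cap\{E\ge E_1\}$. By (16), $\|u\|_{H^1}^2\le CN$. Theorem 4(b) now applies, and its profiles are positive. After shifting the centres, they all equal $Q$. ∎

## 7. Proof of Theorem 3

For a Lipschitz one-well potential, $|\nabla V(x)|\le C|x|$ on $\mathbb R^n$. Fix $r_2>0$ such that $\partial_rV\ge c|x|$ for $|x|\le2r_2$, with some $c>0$. If $V$ is star-shaped, any $r_2$ is allowed, and we take $r_2=r_1$. Call a positive solution *central* if $K\subset\overline B_{r_2/\varepsilon}$.

**Lemma 10.** *For large $E$ there is at most one central solution, and it is nondegenerate. Central solutions satisfy $u\to Q$ in $H^2$ as $E\to\infty$.*

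*Proof.* Enlarge $\Lambda$ so that $|\nabla V|\le\Lambda\partial_rV$ on $B_{2r_2}$. Take $R,e,\theta$ as in (9). By (6), $\partial_ea\ge\eta:=c'\varepsilon^4R$ on $\{D\le\theta R\}$. Elsewhere,
$$|\nabla a|\le C\varepsilon^4(R+D)\le C'\varepsilon^4D.$$
Since $De^{-\kappa D/4}$ is bounded, conditions (i)–(iii) of Lemma 6 hold when $E$ and $R$ are large. Hence $R$ is uniformly bounded, and $u\le Ce^{-\kappa|y|}$.

Any sequence of central solutions with $E_k\to\infty$ therefore subconverges, uniformly and in $H^2$, to some $Q(\cdot-p)$. Letting $t\to\infty$ in (11) gives
$$\int u_k^2\,\nabla a_k=0. \tag{17}$$
Now $\varepsilon_k^{-4}\nabla a_k(y)\to\mathsf Hy$, and these functions are bounded by $C|y|$. Thus $\int\mathsf Hy\,Q(y-p)^2dy=0$, and $p=0$.

Suppose uniqueness or nondegeneracy fails along a sequence $E_k\to\infty$. In the first case, let $v_k$ be a multiple of the difference of two central solutions $u_k,\tilde u_k$. In the second, let $\tilde u_k=u_k$ and take $v_k$ in the kernel of $-\Delta+a_k-qu_k^{q-1}$. Normalize $\|v_k\|_\infty=1$. In both cases
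$$-\Delta v_k+a_kv_k=c_kv_k,\qquad\int(u_k+\tilde u_k)v_k\nabla a_k=0,$$
where $c_k\to qQ^{q-1}$ uniformly. The integral identity follows from (17) in the first case, and from testing with $\partial_ju_k$ in the second.

At a maximum of $|v_k|$ we have $c_k\ge a_k$, so these points stay bounded. Hence $v_k$ subconverges locally to a bounded $v\ne0$ with $v=(1-\Delta)^{-1}(qQ^{q-1}v)\in H^2$. So $v=b\cdot\nabla Q$ with $b\ne0$. Divide the integral identity by $\varepsilon_k^4$ and pass to the limit:
$$0=\int2Q\,(b\cdot\nabla Q)\,\mathsf Hy\,dy=-\mathsf Hb\int Q^2 .$$
This is a contradiction. ∎

**Proof of (a) and (b).** If $V$ is star-shaped, all positive solutions with large $E$ are central, by the proof of Theorem 1(a).

If $n\le3$, then in each component of $\mathcal S$ all solutions with sufficiently large $E$ are central. Indeed, by Theorem 2(b), the decomposition of Theorem 4(b) applies to any sequence in the component with $E_k\to\infty$. All $x^i$ equal $0$, and $K_k$ lies within bounded distance of the points $y_k^i$.

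In both cases, Theorem 1(b) and Lemma 10 show that $\mathcal C$ contains exactly one solution $\psi_E$ for each large $E$, namely the central one. This also proves (b).

By compactness, $\psi_E$ is continuous in $E$. By nondegeneracy and the implicit function theorem, it is $C^1$. Any component on which $E$ is unbounded contains some $\psi_E$, so it equals $\mathcal C$. Every other component is closed and lies over a compact subset of $[E_0,\infty)$, so it is compact by Theorem 1(a). ∎

**Proof of (c).** Let $\varphi$ be smooth and nondecreasing, vanishing exactly on $(-\infty,0]$ and equal to $1$ on $[1,\infty)$. Put
$$\chi(x)=\varphi\big(\varphi(|x'|^2-x_1^2)+\varphi(|x|^2-1)\big),\qquad V_k=k(\chi-1)-\frac1{k(1+|x|^2)} .$$
The function $\chi$ is nondecreasing along rays, is flat at $0$, and equals $1$ for $|x|\ge\sqrt2$. It vanishes exactly on the double cone
$$\Omega=\{|x'|\le|x_1|,\ |x|\le1\}.$$
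Hence $V_k$ is a smooth star-shaped one-well potential, even in $x_1$, satisfying (T+) and the tail conditions of [1]. For large $k$ it has $E_0>0$, since $V_k\le-k$ on $\Omega$.

Take $E=k+1$ with $k\ge2$, and minimize $\int|\nabla v|^2+(E+V_k)v^2$ subject to $\|v\|_{q+1}=1$. The coefficient $E+V_k$ is at least $1/2$ and is strictly below its limit at infinity. By [22] there is therefore a minimizer $v_k>0$, and a multiple of it solves (1).

Let $Y=\{v\in H^1:v=0\text{ a.e. outside }\Omega\}$, and let
$$S=\inf\{\|v\|_{H^1}^2:v\in Y,\ \|v\|_{q+1}=1\}>0.$$
Comparison with elements of $Y$ gives
$$(1-1/k)\|v_k\|_{H^1}^2+k\int\chi v_k^2\le S .$$
So any subsequence of $(v_k)$ has a further subsequence converging weakly in $H^1$, and strongly in $L^2\cap L^{q+1}$, to a minimizer $v\in Y$ for $S$.

Suppose infinitely many $v_k$ are even in $x_1$. Then we obtain an even minimizer $v$. It vanishes near every point of $\{x_1=0\}\setminus\{0\}$. Since $n\ge2$, its trace on this hyperplane is zero. So $v\mathbf 1_{\{x_1>0\}}\in Y$, and after normalization this function has value $2^{2/(q+1)-1}S<S$. This is impossible. Thus for large $k$ there is a positive solution that differs from its reflection.

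Reflection in $x_1$ is therefore a continuous involution of $\mathcal P$ other than the identity. By (b), it fixes every solution with large $E$. A continuous involution of an interval with more than one fixed point is increasing, and hence is the identity. So $\mathcal P$ is not homeomorphic to an interval. ∎
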